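\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\ii}{{\rm i}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}

\title{\Large\bf Mirror images and the source identity\\ for Inozemtsev-type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Langmann and Takemura showed that a product of powers of theta functions solves a heat-type equation for an Inozemtsev Hamiltonian with arbitrary masses. We give a short proof of this source identity, for all parameter values and with the exact constant. Each particle is given a mirror image, and four further particles are placed at the half-periods. The identity then follows from one sum rule for weighted points on a torus, which is proved by expanding a square.
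\medskip

\noindent MSC-class: 81Q05, 33E05
\end{abstract}

\section{Introduction}
Many explicit formulas for eigenfunctions of quantum Calogero-Moser-Sutherland models come from kernel functions, that is, functions of two sets of variables on which two Hamiltonians act in the same way. This paper concerns the elliptic model of type BC$_N$ named after Inozemtsev \cite{I}, with Hamiltonian
\begin{equation}
\label{HN}
\begin{split}
H_N(x;\{g_\nu\},\lambda)={}&\sum_{j=1}^N\Bigl(-\frac{\partial^2}{\partial x_j^2}+\sum_{\nu=0}^3 g_\nu(g_\nu-1)\wp(x_j+\omega_\nu)\Bigr)\\
&+2\lambda(\lambda-1)\sum_{j<k}\bigl\{\wp(x_j-x_k)+\wp(x_j+x_k)\bigr\}.
\end{split}
\end{equation}
Here $\wp$ has periods $2\omega_1$ and $2\omega_3$, and $\omega_0=0$, $\omega_2=-\omega_1-\omega_3$. Langmann and Takemura \cite{LT} derived kernel functions for $H_N$ and its deformations from a single {\em source identity}, in which every particle has its own mass; see Theorem~\ref{thm:main}.

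Identities of this kind go back to Sen \cite{Sen}, who treated the trigonometric model of type $A$. Halln\"as and Langmann \cite{HL} covered the models related to classical orthogonal polynomials, and Langmann \cite{L} the elliptic model of type $A$. Analogues for difference operators are due to Atai, Halln\"as and Langmann \cite{AHL} in type $A$ and to Atai \cite{A} in type BC. Atai's identity allows four values of the masses and, in the elliptic case, requires a balancing condition, so it does not contain Theorem~\ref{thm:main}.

The only proof of the full theorem that we know is the one in \cite{LT}. It splits the square of a logarithmic gradient into one-, two- and three-body terms. These are reduced with four different product identities, each obtained by its own substitution in the addition formula for the Weierstrass function $\zeta$. The results are then resummed, and the constant is assembled from all three parts.

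In this paper we avoid that expansion. We put weights $\lambda m_J$ at the points $\pm X_J$ and weights $d_\nu$ at the four half-periods, and we treat all these points alike. The addition formula is then used once, and none of the four product identities has to be derived. The form of the result is also explained: the coefficient of the heat term is twice the total weight, the one-body couplings arise by completing a square, and the constant appears directly in closed form.

Two ingredients come from earlier work. Passing from type $A$ to type BC by mirror images and fixed particles is a standard device in classical mechanics; see Polychronakos \cite{P}. Our sum rule \eqref{sumrule} is the computation in \cite[Section~4.1]{L}, extended by a free shift at each point. What we add is the observation that, with these shifts and with arbitrary weights at the half-periods, the image construction yields the whole quantum, non-stationary identity. The argument uses only textbook properties of elliptic functions and relies on no result of the papers above.

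\section{Main result}
Our conventions for elliptic functions are in Appendix~\ref{appA1}. The derivative with respect to $\beta=2\omega_1\omega_3/(\pi\ii)$ is taken at fixed $\omega_1$ and $X$. Sums and products run over $J,K\in\{1,\ldots,\cN\}$, $\mu,\nu\in\{0,1,2,3\}$ and $r=\pm$, and $\partial_J=\partial/\partial X_J$.

\begin{theorem}[Source identity \cite{LT}]
\label{thm:main}
Let $\cN\geq 1$, and let $\lambda$, $d_\nu$ and $m_J\neq 0$ be complex numbers. Put
\[
g_{\nu,J}=m_Jd_\nu+\frac{\lambda}{2}m_J^2,\qquad
\gamma_{J,K}=\lambda(m_J+m_K)(\lambda m_Jm_K-1),
\]
and write $|d|=\sum_\nu d_\nu$, $|m|=\sum_J m_J$, $|m^2|=\sum_J m_J^2$. Define
\begin{equation}
\label{Phi0}
\Phi_0(X)=\prod_{J,\nu}\theta_{\nu+1}(X_J)^{g_{\nu,J}}\prod_{J<K}\prod_{r}\theta_1(X_J+rX_K)^{\lambda m_Jm_K}
\end{equation}
and $\cH=-\sum_J m_J^{-1}\partial_J^2+\cU$, where
\[
\cU=\sum_{J,\nu}\frac{g_{\nu,J}(g_{\nu,J}-1)}{m_J}\wp(X_J+\omega_\nu)+\sum_{J<K}\sum_r\gamma_{J,K}\,\wp(X_J+rX_K).
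\]
Then
\begin{equation}
\label{main}
\Bigl\{(4\lambda|m|+2|d|)\frac{\partial}{\partial\beta}+\cH-\cE_0\Bigr\}\Phi_0(X)=0,
\end{equation}
where
\begin{align}
\cE_0&=(2\lambda|m|+|d|)\bigl\{\cN-\lambda(|m|^2+|m^2|)-|m||d|\bigr\}\frac{\eta_1}{\omega_1}+|m|D,\label{E0}\\
D&=(d_0d_1+d_2d_3)e_1+(d_0d_2+d_1d_3)e_2+(d_0d_3+d_1d_2)e_3.\nonumber
\end{align}
\end{theorem}

Equation \eqref{main} is meant locally, away from the zeros of the theta factors and with any branches of the powers.

\begin{proof}
Put $\rho=\eta_1/\omega_1$, $\eta_0=0$ and
\[
f_\nu(x)=\frac{\theta_{\nu+1}'(x)}{\theta_{\nu+1}(x)},\qquad
\wp_\nu(x)=\wp(x+\omega_\nu),\qquad h_\nu=f_\nu^2-\wp_\nu .
\]
The $f_\nu$ are odd, and the $\wp_\nu$ and $h_\nu$ are even. We use the addition formula
\begin{equation}
\label{add}
\bigl(\zeta(x)+\zeta(y)+\zeta(z)\bigr)^2=\wp(x)+\wp(y)+\wp(z)\qquad(x+y+z=0),
\end{equation}
together with the relation between theta and zeta functions, the heat equation and the duplication formula, in the forms
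\begin{gather}
f_\nu(x)=\zeta(x+\omega_\nu)-\eta_\nu-\rho x,\label{zeta}\\
h_\nu(x)=2\partial_\beta\log\theta_{\nu+1}(x)+\rho,\label{heat}\\
f_0(2x)=\tfrac12\sum_\nu f_\nu(x),\quad \wp(2x)=\tfrac14\sum_\nu\wp_\nu(x),\quad h_0(2x)=\sum_\nu h_\nu(x).\label{dup}
\end{gather}
These facts are classical; their proofs are recalled in Appendix~\ref{appA2}.

\medskip
\noindent{\em Step 1: A sum rule.}
Take finitely many points $z_a$, distinct modulo periods, with arbitrary complex shifts $s_a$ and weights $w_a$. For $a\neq b$ let
\[
u_{ab}=\zeta(z_a-z_b)-s_a+s_b=-u_{ba},\qquad p_{ab}=\wp(z_a-z_b),
\]
and let $F_a=\sum_{b\neq a}w_bu_{ab}$ and $\kappa=\sum_a w_a$. Then
\[
\sum_a w_aF_a^2+\sum_{a<b<c}w_aw_bw_c\,(u_{ab}+u_{bc}+u_{ca})^2=\kappa\sum_{a<b}w_aw_b\,u_{ab}^2 .
\]
Indeed, the cross terms of the two sums on the left cancel, because $u_{ab}u_{ac}+u_{ab}u_{ca}=0$, while $w_aw_bu_{ab}^2$ has the coefficient $w_a+w_b$ in the first sum and $\kappa-w_a-w_b$ in the second. The shifts drop out of $u_{ab}+u_{bc}+u_{ca}$, so by \eqref{add} its square is $p_{ab}+p_{bc}+p_{ca}$. The second sum is therefore $\sum_{a<b}w_aw_b(\kappa-w_a-w_b)p_{ab}$, and we get
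\begin{equation}
\label{sumrule}
\sum_a w_aF_a^2=\sum_{a<b}w_aw_b\bigl\{(w_a+w_b)\,p_{ab}+\kappa\,(u_{ab}^2-p_{ab})\bigr\}.
\end{equation}

\medskip
\noindent{\em Step 2: Mirror images.}
We apply \eqref{sumrule} to the $2\cN+4$ points
\[
(z_a,s_a,w_a)=(rX_J,\ r\rho X_J,\ \lambda m_J)\quad\text{and}\quad(-\omega_\nu,\ -\eta_\nu,\ d_\nu).
\]
They are distinct modulo periods since no theta factor in \eqref{Phi0} vanishes, and their total weight is $\kappa=2\lambda|m|+|d|$. If $x\neq x'$ are among the points $\pm X_J$, then
\[
u_{ab}=\begin{cases}
f_0(x-x')&\text{for }(z_a,z_b)=(x,x'),\\
f_\nu(x)&\text{for }(z_a,z_b)=(x,-\omega_\nu),\\
0&\text{for }(z_a,z_b)=(-\omega_\mu,-\omega_\nu),
\end{cases}
\]
by \eqref{zeta} and $\zeta(\omega_\nu-\omega_\mu)=\eta_\nu-\eta_\mu$. As the $f_\nu$ are odd, $F_a$ vanishes at the half-periods and takes opposite values at $X_J$ and $-X_J$. At $X_J$, the particle's own image contributes $\lambda m_Jf_0(2X_J)$, so \eqref{dup} gives
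\begin{equation}
\label{F}
F_a=\sum_\nu\Bigl(d_\nu+\frac{\lambda m_J}{2}\Bigr)f_\nu(X_J)+\sum_{K\neq J}\sum_r\lambda m_Kf_0(X_J+rX_K)=\frac{\cV_J}{m_J},
\end{equation}
where $\cV_J=\partial_J\log\Phi_0$. Thus the left side of \eqref{sumrule} is $2\lambda\sum_J\cV_J^2/m_J$.

On the right side, the four pairs $\{\pm X_J,\pm X_K\}$ with given $J<K$ contribute
\[
2\lambda\sum_r\bigl\{\lambda^2m_Jm_K(m_J+m_K)\wp(X_J+rX_K)+\kappa\lambda m_Jm_K\,h_0(X_J+rX_K)\bigr\}.
\]
For given $J$, the pairs $\{\pm X_J,-\omega_\nu\}$ and $\{X_J,-X_J\}$ contribute, by \eqref{dup},
\[
2\lambda\sum_\nu\Bigl\{m_J\Bigl(d_\nu(d_\nu+\lambda m_J)+\frac{\lambda^2m_J^2}{4}\Bigr)\wp_\nu(X_J)+\kappa m_J\Bigl(d_\nu+\frac{\lambda m_J}{2}\Bigr)h_\nu(X_J)\Bigr\};
\]
the two coefficients in braces are $g_{\nu,J}^2/m_J$ and $\kappa g_{\nu,J}$. The pairs of half-periods contribute
\[
-\sum_{\mu<\nu}d_\mu d_\nu\bigl\{2\lambda|m|+(|d|-d_\mu-d_\nu)\bigr\}\wp(\omega_\mu-\omega_\nu)=-2\lambda|m|D,
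\]
because each product of three $d$'s with distinct indices is multiplied by $e_1+e_2+e_3=0$.

Apart from the common factor $2\lambda$, each $h$-term has as coefficient $\kappa$ times the exponent of the corresponding theta factor in \eqref{Phi0}. By \eqref{heat}, these terms add up to $\kappa(2\partial_\beta\log\Phi_0+\rho S)$, where
\[
S=\sum_{J,\nu}g_{\nu,J}+2\lambda\sum_{J<K}m_Jm_K=|m||d|+\lambda(|m|^2+|m^2|)
\]
is the sum of all exponents. Cancelling $2\lambda$, we obtain
\begin{equation}
\label{square}
\begin{split}
\sum_J\frac{\cV_J^2}{m_J}={}&\sum_{J,\nu}\frac{g_{\nu,J}^2}{m_J}\wp_\nu(X_J)+\sum_{J<K}\sum_r\lambda^2m_Jm_K(m_J+m_K)\wp(X_J+rX_K)\\
&+2\kappa\,\partial_\beta\log\Phi_0+\kappa\rho S-|m|D.
\end{split}
\end{equation}
Both sides are polynomials in $\lambda$, so this holds for $\lambda=0$ as well.

\medskip
\noindent{\em Step 3: Second derivatives.}
By \eqref{zeta} we have $f_\nu'=-\wp_\nu-\rho$, and the coefficients in \eqref{F} add up to $\kappa$. Hence
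\begin{equation}
\label{linear}
\sum_J\frac{\partial_J\cV_J}{m_J}=-\sum_{J,\nu}\frac{g_{\nu,J}}{m_J}\wp_\nu(X_J)-\sum_{J<K}\sum_r\lambda(m_J+m_K)\wp(X_J+rX_K)-\cN\kappa\rho .
\end{equation}
Since $\partial_J^2\Phi_0=(\cV_J^2+\partial_J\cV_J)\Phi_0$, the sum of \eqref{square} and \eqref{linear} reads
\[
\frac1{\Phi_0}\sum_J\frac{\partial_J^2\Phi_0}{m_J}=\cU+2\kappa\,\frac{\partial_\beta\Phi_0}{\Phi_0}-\bigl\{\kappa(\cN-S)\rho+|m|D\bigr\}.
\]
The expression in braces is $\cE_0$, and \eqref{main} follows.
\end{proof}

One cannot simply restrict the differential equation of type $A$ to the configuration in Step~2: it contains derivatives that move a particle without its image, and $\omega_2$, $\omega_3$ vary with $\beta$. The sum rule contains no derivatives, so neither difficulty arises. Its shifts account for the exponential factors by which $\theta_3$ and $\theta_4$ differ from translates of $\theta_1$.

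\section{Special cases}
The coupling $\gamma_{J,K}$ vanishes if $m_J\in\{1,-1/\lambda\}$ and $m_K\in\{-1,1/\lambda\}$. With masses from these two sets, $\cH$ separates into two operators in disjoint sets of variables, and $\Phi_0$ becomes a generalized kernel function. This is how the identities in \cite[Section~3]{LT} arise. We recall one of them as an illustration.

\begin{cor}[\cite{LT}]
Let $N,M\geq0$ with $\cN=N+M>0$, and let $\lambda$ and $g_\nu$ be complex. Define $\Phi_0(x,y)$ and $\cE_0$ by \eqref{Phi0} and \eqref{E0}, with $d_\nu=g_\nu-\lambda/2$, mass $1$ for $x_1,\ldots,x_N$ and mass $-1$ for $y_1,\ldots,y_M$. Then, with $A=4\lambda(N-M-1)+2\sum_\nu g_\nu$,
\[
\Bigl\{A\frac{\partial}{\partial\beta}+H_N(x;\{g_\nu\},\lambda)-H_M(y;\{\lambda-g_\nu\},\lambda)-\cE_0\Bigr\}\Phi_0(x,y)=0.
\]
\end{cor}

\begin{proof}
In Theorem~\ref{thm:main}, $g_{\nu,J}$ equals $g_\nu$ for mass $1$ and $\lambda-g_\nu$ for mass $-1$. The coupling $\gamma_{J,K}$ is $\pm2\lambda(\lambda-1)$ if both masses are $\pm1$, and zero if they are opposite.
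\end{proof}

\appendix
\section{Elliptic functions}

\subsection{Definitions}
\label{appA1}
The material in this subsection is in \cite[Chapters XX and XXI]{WW}. Let ${\rm Im}(\omega_3/\omega_1)>0$, and let $\zeta$ and $\wp=-\zeta'$ be the Weierstrass functions of the lattice $\Lambda=2\omega_1\Z+2\omega_3\Z$. For $\nu=1,2,3$ put $e_\nu=\wp(\omega_\nu)$ and $\eta_\nu=\zeta(\omega_\nu)$; then $e_1+e_2+e_3=0$. The function $\zeta$ is odd, has poles only on $\Lambda$, and satisfies
\[
\zeta(x)=x^{-1}+O(x^3),\qquad \zeta(x+2\omega_\nu)=\zeta(x)+2\eta_\nu .
\]
In particular, for $\mu\neq\nu$ we have $\zeta(\omega_\nu-\omega_\mu)=\zeta(\omega_\mu-\omega_\nu)+2\eta_\nu-2\eta_\mu$, so that $\zeta(\omega_\nu-\omega_\mu)=\eta_\nu-\eta_\mu$.

With $R=2\omega_1/\pi$ and $q=\exp(\pi\ii\omega_3/\omega_1)=\exp(-2\beta/R^2)$, the theta functions are
\begin{align*}
\theta_1(x)&=2\sum_{n\geq0}(-1)^nq^{(n+1/2)^2}\sin\frac{(2n+1)x}{R},&
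\theta_3(x)&=\sum_{n\in\Z}q^{n^2}\cos\frac{2nx}{R},\\
\theta_2(x)&=2\sum_{n\geq0}q^{(n+1/2)^2}\cos\frac{(2n+1)x}{R},&
\theta_4(x)&=\sum_{n\in\Z}(-1)^nq^{n^2}\cos\frac{2nx}{R}.
\end{align*}
They satisfy $\theta_{\nu+1}''=2\partial_\beta\theta_{\nu+1}$ term by term. The zeros of $\theta_{\nu+1}$ are simple and form the set $\omega_\nu+\Lambda$. Its logarithmic derivative has period $2\omega_1$ and changes by a constant under $x\to x+2\omega_3$. The duplication formula is
\begin{equation}
\label{thetadup}
\theta_1(2x)\,\theta_2(0)\theta_3(0)\theta_4(0)=2\,\theta_1(x)\theta_2(x)\theta_3(x)\theta_4(x).
\end{equation}

\subsection{Properties}
\label{appA2}
For completeness we verify \eqref{add}--\eqref{dup}.

Formula \eqref{add} is due to Frobenius and Stickelberger; see \cite[Chapter~XX]{WW}. Fix $y\notin\Lambda$ and put $z=-x-y$. The difference of the two sides is elliptic in $x$ and invariant under $x\to-x-y$. It vanishes at $x=0$, since $\zeta(x)+\zeta(y)-\zeta(x+y)=x^{-1}+\wp(y)x+O(x^2)$. So it has no poles and is identically zero.

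The difference of the two sides of \eqref{zeta} is entire and has an elliptic derivative, so it is a polynomial of degree at most one. It is also $2\omega_1$-periodic and odd, hence zero.

Formula \eqref{heat} follows from $f_\nu^2=\theta_{\nu+1}''/\theta_{\nu+1}-f_\nu'$, the heat equation and $f_\nu'=-\wp_\nu-\rho$.

The three formulas in \eqref{dup} are obtained by applying $\partial_x$, $\partial_x^2$ and $2\partial_\beta$ to the logarithm of \eqref{thetadup}. In the last case \eqref{heat} gives $h_0(2x)+\sum_{\nu=1}^3h_\nu(0)=\sum_{\nu=0}^3h_\nu(x)$, and the values $h_\nu(0)=-e_\nu$ add up to zero.

\end{document}
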